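# The comparison principle for degenerate complex Monge–Ampère flows with moving zero sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the viscosity comparison principle for degenerate complex Monge–Ampère flows on any compact complex manifold, for any continuous family of big forms, and for densities whose zero set moves in time. We also show that the unrestricted principle conjectured by Eyssidieux, Guedj and Zeriahi is false. For a nonzero real-analytic density, comparison holds exactly when no positive time slice vanishes identically. For a density vanishing on a moving divisor, it holds when the motion is Hölder of exponent greater than 1/4, and it can fail for every exponent less than 1/4. Comparison always fails outside the ample locus.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian form $\beta$, and put $X_T=[0,T)\times X$. We study

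$$(\omega_t+dd^c\varphi)^n=e^{\partial_t\varphi+F(t,x,\varphi)}\mu,\qquad \mu=f(t,x)\,\beta^n. \tag{1.1}$$

Here $\omega_t$ is a continuous family of real $(1,1)$-forms, $F$ is continuous and non-decreasing in its last variable, and $f\ge0$ is continuous. We write $Z=\{f=0\}$. The setting of Eyssidieux–Guedj–Zeriahi [EGZ16] is the following special case.

**(K)** $X$ is Kähler, the $\omega_t$ are closed with $C^{1,2}$ local potentials, and $\omega_t\ge\theta$ for a smooth closed form $\theta\geq0$ with $\int_X\theta^n>0$.

### Known results

Theorem A of [EGZ16] asserts the comparison principle on all of $X_T$ in the setting (K), when $t\mapsto\omega_t$ is monotone or "regular". Its proof also assumes that $F$ is Lipschitz in $\varphi$ and that $\mu$ is independent of $t$. The authors conjecture that (K) alone suffices [EGZ16, §1.4]. The general problem is Question 45 of [DGZ].

J. Streets found a gap in that proof. A corrected argument gives comparison on the ample locus of $\theta$ [EGZ18, Theorem E]. Tô [Tô, Theorem B] then removed the regularity and Lipschitz assumptions and allowed $\theta$ to be any form in a big class. To my knowledge this is the best viscosity result on compact manifolds. It assumes that $X$ is Kähler, that $\omega_t\geq\theta$, and that $\mu$ is independent of $t$; its proof also covers $\mu>0$. The pluripotential comparison principles of Guedj–Lu–Zeriahi [GLZ] and Kang [Ka] likewise use a measure independent of $t$.

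On domains of $\mathbb C^n$, two special classes of moving zero sets have been treated. Do–Le–Tô [DLT] consider certain densities whose zero sets increase with time. Do–Pham [DoP] consider densities transported by a $C^1$ family of holomorphic maps and vanishing exponentially in the direction of motion. Neither class contains $|z_1-t|^2$. Our hypotheses are of a different kind and do not subsume these two local results.

### New results

A *barrier* for $\omega_t$ with pole set $E$, where $E\subsetneq X$ is analytic and possibly empty, is a function $\rho\le0$ that is smooth on $X\setminus E$, tends to $-\infty$ at $E$, and satisfies $\omega_t+dd^c\rho\ge c\beta$ for some $c>0$. Let $\Omega_t$ be the union of the sets $X\setminus E$ over all barriers.

We assume throughout that each $\omega_t$ is *big*, meaning $\Omega_t\ne\emptyset$. The set $\Omega=\{(t,x):x\in\Omega_t\}$ is open in $X_T$. For closed forms on a Kähler manifold, $\Omega_t$ is the usual ample locus of the class $\{\omega_t\}$ [Bo].

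Put $V_t=\sup\{u\le0: u\text{ is }\omega_t\text{-psh}\}$. We compare subsolutions $\varphi$ and supersolutions $\psi$ on $\Omega$ such that, for each $T'<T$, there is $C$ with

$$\varphi\le V_t+C,\qquad \psi\ge V_t-C\qquad(t\le T'). \tag{1.2}$$

In the setting (K) we have $V_t=0$, so bounded functions qualify.

A *slow graph* in $\mathbb R\times\mathbb R^{2n}$ is a set given locally, in suitable orthogonal coordinates $x=(x',x'')\in\mathbb R^k\times\mathbb R^{2n-k}$ with $k\geq1$, by $x'=h(t,x'')$, where $h$ is continuous and

$$|h(t,x'')-h(s,x'')|\le C|t-s|^\alpha\quad\text{for some }\alpha>\frac1{k+2}.$$

A relatively closed set $Z$ is *slow* if there are relatively closed sets $Z=Z_0\supset\dots\supset Z_m=\emptyset$ such that each $Z_i\setminus Z_{i+1}$ lies in a slow graph near each of its points. Finite unions of slow sets are slow.

At a zero $p_0$ of $f$ we consider two conditions, for stationary and for moving zeros.

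**(S)** For each $\eta\in(0,1)$ there is a neighbourhood $I\times B$ of $p_0$ with $f(s,x)\le f(t,x)^{1-\eta}$ for all $s,t\in I$ and $x\in B$.

**(M)** In some coordinate cylinder $I\times B$ around $p_0$, the set $Z$ is slow, and there is $C$ such that for all $t\in I$ and all balls $B'\Subset B$,

$$\frac1{|B'|}\int_{B'}\log f(t,\cdot)\ \ge\ \log\sup_{B'}f(t,\cdot)-C\ >\ -\infty. \tag{1.3}$$

Both conditions are unchanged if $f$ is multiplied by a positive continuous function.

**Theorem 1.** *Suppose that (S) or (M) holds at each point of $Z\cap\Omega$ with $t>0$. Let $\varphi$ be a subsolution and $\psi$ a supersolution of (1.1) on $\Omega$ satisfying (1.2). Then*

$$\sup_\Omega(\varphi-\psi)\le\sup_{\Omega_0}\big(\varphi(0,\cdot)-\psi(0,\cdot)\big)_+ .$$

The manifold need not be Kähler. The forms need not be closed, semipositive, or bounded below by a fixed big form. The main new point is that the zero set may move.

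**Corollary 2.** *Theorem 1 applies if, near each zero $(t_0,x_0)$ with $t_0>0$, we have $f=e^{g_0}\prod_{i=1}^m|g_i|^{a_i}$, where $g_0$ is continuous, $a_i>0$, and one of the following holds.*

1. *The functions $g_1,\dots,g_m$ are continuous and independent of $t$.*
2. *Each $g_i$ $(i\geq1)$ is smooth in $x$, and $g_i(t_0,\cdot)$ has finite vanishing order at $x_0$. Moreover $g_i$ and its $x$-derivatives are continuous and $\alpha_i$-Hölder in $t$, uniformly in $x$. Here $\alpha_i>1/3$, or just $\alpha_i>1/4$ if $g_i$ is holomorphic in $x$.*

The next theorem disproves the conjecture and shows that these results are sharp in four respects.

**Theorem 3.**

**(a)** *In the setting (K), let $\mu\not\equiv0$ be real-analytic on $X_T$. The conclusion of Theorem 1 holds for all $\varphi,\psi$ if and only if $\mu(t,\cdot)\not\equiv0$ for every $t\in(0,T)$.*

**(b)** *Let $X=\mathbb C^n/\mathbb Z^{2n}$, let $\omega_t=\beta$ be the standard flat form, and let $F=0$, $T=2$. For each $1\le k\le2n$ and $0<\alpha<1/(k+2)$ there is an $\alpha$-Hölder curve $\gamma$ in $\mathbb R^k$ such that, for*

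$$f(t,x)=\sum_{i=1}^k\sin^2\pi\big(x_i-\gamma_i(t)\big), \tag{1.4}$$

*there are a bounded continuous subsolution $\varphi$ and a bounded supersolution $\psi$ with $\varphi(0,\cdot)=\psi(0,\cdot)=0$ and $\varphi(1,\cdot)>\psi(1,\cdot)$ everywhere.*

**(c)** *On any compact Kähler manifold $(X,\beta)$, with $\omega_t=\beta$ and $F=0$, comparison fails for some continuous $f$ having exactly one zero in $X_T$. Thus (1.3) cannot be dropped from (M).*

**(d)** *In the setting (K), let $\mu>0$ and $(t_0,x_0)\notin\Omega$, with $t_0>0$. There are a locally bounded subsolution $\varphi$ and supersolution $\psi$ on $X_T$ with $\varphi(0,\cdot)\le0=\psi(0,\cdot)$ and $\varphi(t_0,x_0)>\psi(t_0,x_0)$.*

For $k=2$ and $z_1=x_1+ix_2$, the density (1.4) equals $e^{g_0}|z_1-\gamma_1(t)-i\gamma_2(t)|^2$ near its zeros. So the cases $k=1,2$ of (b) show that neither exponent in Corollary 2 can be lowered. The endpoint $\alpha=1/(k+2)$ is not decided here.

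By (d), the inequality on all of $X_T$ in [EGZ16, Theorem A] is false, already for the pull-back of a Kähler form to a blow-up. This concerns semicontinuous supersolutions and does not conflict with the continuity results of [CC].

Finally we extend the existence theorem [EGZ16, Theorem B], read on the ample locus, to general $F$ and $\omega_t$ and to moving zeros.

**Theorem 4.** *In the setting (K), let $\mu$ be as in Theorem 1. Assume that $\mu(t,\cdot)\not\equiv0$ for every $t$ and that $f(0,\cdot)>0$ almost everywhere. For each continuous $\omega_0$-psh function $\varphi_0$ there is a unique viscosity solution $U\in C(\Omega)$ that is bounded for $t\le T'$, for every $T'<T$, and equals $\varphi_0$ on $\{0\}\times\Omega_0$.*

The use of barriers and of the concavity of $\log\det$ comes from [EGZ18, Tô]. The new ingredient is a removable singularity theorem for time derivatives, Proposition 6. Its energy argument and the exponent $k+2$ were suggested by the work of Florescu–Peres–Rácz [FPR] on spreading mass in $\mathbb Z^k$ by toppling moves.

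## 2. Preliminaries

We use the definitions of [EGZ15, EGZ16], with $C^{1,2}$ test functions at points where $t>0$.

- A *subsolution* is a real-valued upper semicontinuous function $\varphi$ such that every $q$ touching $\varphi$ from above satisfies $\omega+dd^cq\ge0$ and $(\omega+dd^cq)^n\ge e^{\partial_tq+F(\cdot,\varphi)}\mu$ at the contact point.
- A *supersolution* is a real-valued lower semicontinuous function $\psi$ such that every $q$ touching $\psi$ from below with $\omega+dd^cq>0$ satisfies $(\omega+dd^cq)^n\le e^{\partial_tq+F(\cdot,\psi)}\mu$ at the contact point.

Semicontinuity is required up to $t=0$. We use the theorem on sums, Perron's method and stability under relaxed limits [CIL, §§3, 4, 6].

In a chart we identify $(1,1)$-forms with Hermitian matrices, with $dd^c|z|^2=\mathrm{Id}$, and we take $f$ to be the density relative to $(dd^c|z|^2)^n$. If $\omega\le A\,\mathrm{Id}$ and $\varphi$ is a subsolution, then $\varphi(t,\cdot)+A|z|^2$ is psh for every $t>0$ [EGZ15, Corollary 3.7].

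For Hermitian matrices $\Theta\ge0$ and $\Xi>0$, and $0<\varepsilon<1$,

$$\det\big((1-\varepsilon)\Theta+\varepsilon\Xi\big)\ge\max\big\{(\det\Theta)^{1-\varepsilon}(\det\Xi)^\varepsilon,\ \varepsilon^n\det\Xi\big\}. \tag{2.1}$$

For $H>0$ put $c_H=n+\log\det H$ and $\Delta_Hu=\operatorname{tr}(H\,dd^cu)$. We write $\Delta=\Delta_{\rm Id}$. Then

$$\inf_{H>0}\big(\operatorname{tr}(H\Theta)-c_H\big)=\begin{cases}\log\det\Theta&\text{if }\Theta>0,\\-\infty&\text{otherwise.}\end{cases} \tag{2.2}$$

For every analytic set $E\subsetneq X$ there is a function $\sigma_E\le0$, smooth off $E$ and tending to $-\infty$ at $E$, with $dd^c\sigma_E\ge-C\beta$. It is obtained by gluing the logarithms of the norms of local generators of the ideal of $E$. See [DP, Lemma 2.1]; that construction does not use the Kähler condition.

**Lemma 5.** *Let $w$ be a bounded viscosity subsolution of $\partial_tw\le\Delta_Hw+g$ on an open set $W\subset\mathbb R\times\mathbb C^n$, with $g$ continuous. Then this inequality holds in distributions. Moreover, if $0\le\chi\in C_c^\infty(\mathbb C^n)$ and $[a,b]\times\operatorname{supp}\chi\subset W$, then*

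$$\int\big(w(b,\cdot)-w(a,\cdot)\big)\chi\le\int_a^b\!\!\int(w\,\Delta_H\chi+g\chi).$$

*Proof.* Let $w^\delta$ be the sup-convolution of $w$ in all variables. On relatively compact sets it is semiconvex, decreases pointwise to $w$ as $\delta\downarrow0$, and is a subsolution with $g+o(1)$ in place of $g$.

By Alexandrov's theorem it satisfies that inequality almost everywhere. The singular part of its Hessian is nonnegative, so the inequality holds in distributions. Since $w^\delta$ is continuous, we may test against $\chi(x)\mathbf 1_{[a,b]}(t)$. Now let $\delta\to0$. ∎

## 3. Slow sets are removable

Let $W\subset\mathbb R\times\mathbb R^{2n}$ be open. Let $u$ be a bounded upper semicontinuous function on $W$ that is subharmonic in $x$ for every $t$, and let $G$ be a positive Radon measure on $W$. We say that $(*)$ holds on an open set $W'\subset W$ if

$$\int_K\big(u(b,x)-u(a,x)\big)_+dx\le G\big((a,b)\times K\big) \tag{$*$}$$

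whenever $a<b$, $K$ is a Borel set and $[a,b]\times K\subset W'$.

By inner regularity it suffices to check this for all compact $K$, without the positive part. Subdividing $[a,b]$ and $K$ shows that the property is local.

**Proposition 6.** *If $Z\subset W$ is slow and $(*)$ holds on $W\setminus Z$, then $(*)$ holds on $W$.*

*Proof.* By locality and induction on the strata, it suffices to remove a slow graph $\Gamma=\{x'=h(t,x'')\}$ near one of its points, which we place at $x=0$. We work in a small cylinder $I\times\overline B_{3R}\Subset W$ and assume $(*)$ off $\Gamma$. Fix $a<b$ in $I$ and a compact set $K\subset B_R$.

*Energy estimate.* Choose $A$ so large that $g=A(|x|^2-2R^2)$ satisfies $g<u$ for $|x|\le R$ and $g>u$ for $|x|\ge2R$. Put $t_j=a+j(b-a)/N$ and, on $B_{3R}$,

$$u_j=\max\{g,u(t_0,\cdot),\dots,u(t_j,\cdot)\},\qquad v_j=u_j-u_{j-1}.$$

The $u_j$ are bounded and subharmonic, so they lie in $H^1_{\rm loc}$. The $v_j$ are supported in $\overline B_{2R}$ and satisfy

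$$0\le v_j\le\big(u(t_j,\cdot)-u(t_{j-1},\cdot)\big)_+. \tag{3.1}$$

Subharmonicity gives $\int\nabla u_j\cdot\nabla v_j\le0$. Hence

$$\int_{B_{2R}}\big(|\nabla u_{j-1}|^2-|\nabla u_j|^2\big)=\int|\nabla v_j|^2-2\int\nabla u_j\cdot\nabla v_j\ge\int|\nabla v_j|^2 .$$

Summing, we obtain a bound independent of $N$:

$$\sum_{j=1}^N\|\nabla v_j\|_2^2\le\int_{B_{2R}}|\nabla u_0|^2. \tag{3.2}$$

*The tubes contribute nothing.* Take $r=C_1N^{-\alpha}$, with $C_1>0$ such that $|h(t,x'')-h(t_j,x'')|\le r$ for $t\in[t_{j-1},t_j]$. Put

$$T_j=\{x\in B_R:|x'-h(t_j,x'')|\le r\},\qquad T_j'=T_j+3re_1,$$

where $e_1$ is the first coordinate vector. Then $|T_j|\le Cr^k$. On $[t_{j-1},t_j]\times T_j'$ we have $r\le|x'-h(t,x'')|\le5r$, so $(*)$ applies there when $N$ is large. Integrating along $e_1$ and using (3.1),

$$\int_{T_j}v_j\le\int_{T_j'}v_j+\int_0^{3r}\!\!\int_{T_j+se_1}|\nabla v_j|\,dx\,ds\le G\big((t_{j-1},t_j)\times T_j'\big)+Cr^{1+k/2}\|\nabla v_j\|_2 .$$

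By Cauchy–Schwarz and (3.2),

$$\sum_j\int_{T_j}v_j\le G\Big(\big([a,b]\times\overline B_{2R}\big)\cap\{0<|x'-h|\le5r\}\Big)+C\big(Nr^{k+2}\big)^{1/2}.$$

The first term tends to $0$ as $N\to\infty$, because the sets decrease to the empty set. The second tends to $0$ because $\alpha(k+2)>1$.

*Conclusion.* On $K$ we have $(u(b,\cdot)-u(a,\cdot))_+\le u_N-u_0=\sum_j v_j$. The set $[t_{j-1},t_j]\times(K\setminus T_j)$ misses $\Gamma$. Therefore

$$\int_K\big(u(b,\cdot)-u(a,\cdot)\big)_+\le\sum_jG\big((t_{j-1},t_j)\times K\big)+\sum_j\int_{T_j}v_j\le G\big((a,b)\times K\big)+o(1).\qquad∎$$

## 4. The local inequality

**Proposition 7.** *Let $\varphi$ be a subsolution and $\psi$ a supersolution near $p_0=(t_0,x_0)$, where $t_0>0$. Suppose that $f(p_0)>0$, or that (S) or (M) holds at $p_0$. Let $0<\varepsilon<1$, and let $q$ be smooth with $\Xi:=(\omega+dd^cq)(p_0)>0$. If $(1-\varepsilon)\varphi+\varepsilon q-\psi$ has a local maximum at $p_0$, then at $p_0$*

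$$\Xi^n\le\exp\Big(\partial_tq+\frac{F(p_0,\psi)-(1-\varepsilon)F(p_0,\varphi)}{\varepsilon}\Big)\,\mu. \tag{4.1}$$

*In particular, such a maximum cannot occur at a zero of $f$.*

*Proof.* Work in a chart centred at $x_0$. Subtracting $|p-p_0|^4$ from $q$, we may assume that $p_0$ is the only maximum point in a compact neighbourhood $Q$.

**Doubling the variables.** Put $u=(1-\varepsilon)\varphi$ and $v=\psi-\varepsilon q$. For $l\ge j\ge1$, let $p=(t,x)$ and $p'=(s,y)$ maximize

$$u(p)-v(p')-\tfrac j2|t-s|^2-\tfrac l2|x-y|^2$$

on $Q\times Q$. As $j\to\infty$, uniformly in $l\ge j$, we have $p,p'\to p_0$, $\varphi(p)\to\varphi(p_0)$ and $\psi(p')\to\psi(p_0)$.

Apply the theorem on sums [CIL, Theorem 3.2] in all $2n+1$ variables. It gives a limiting superjet of $u$ at $p$ and a limiting subjet of $v$ at $p'$. Both have time derivative $\tau=j(t-s)$, and their spatial complex Hessians satisfy $P^+\le P^-$. Set

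$$\Theta=\omega(p)+\frac{P^+}{1-\varepsilon},\qquad \Xi'=dd^cq(p')+\frac{\omega(p')-(1-\varepsilon)\omega(p)}\varepsilon .$$

Then $\Xi'\to\Xi$ as $j\to\infty$. The subsolution property gives $\Theta\ge0$ and $\det\Theta\ge e^{\tau/(1-\varepsilon)+F(p,\varphi(p))}f(p)$. Also

$$\omega(p')+P^-+\varepsilon\,dd^cq(p')\ge(1-\varepsilon)\Theta+\varepsilon\Xi'>0 .$$

The supersolution property and (2.1) now give

$$\varepsilon^n\det\Xi'\le e^{\tau+\varepsilon\partial_tq(p')+F(p',\psi(p'))}f(p'), \tag{4.2}$$

$$e^{(1-\varepsilon)F(p,\varphi(p))}f(p)^{1-\varepsilon}(\det\Xi')^\varepsilon\le e^{\varepsilon\partial_tq(p')+F(p',\psi(p'))}f(p'). \tag{4.3}$$

**Case 1: $f(p_0)>0$.** Letting $j\to\infty$ in (4.3) gives (4.1).

**Case 2: $f(p_0)=0$ and (S) holds.** Fix a large $j$. Let $l\to\infty$ along a subsequence such that $p\to(t_j,x_j)$ and $p'\to(s_j,x_j)$. Since $\tau$ stays bounded, (4.2) gives $f(s_j,x_j)>0$. By (4.3) and (S),

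$$f(t_j,x_j)^{1-\varepsilon}\le Cf(s_j,x_j)\le Cf(t_j,x_j)^{1-\varepsilon/2},$$

with $C$ independent of $j$. Thus $f(t_j,x_j)>0$, and then $f(t_j,x_j)\ge C^{-2/\varepsilon}$. This contradicts $(t_j,x_j)\to p_0$.

**Case 3: $f(p_0)=0$ and (M) holds.** We use the chart given by (M) and reach a contradiction in four steps.

*Step 1: truncation.* Choose $A$ with $(1-A)\mathrm{Id}\le\omega\le A\,\mathrm{Id}$ near $p_0$, and put

$$\tilde\varphi=\max\{\varphi,\ \varphi(p_0)-1+A|z|^2\}.$$

On a small cylinder $W\ni p_0$ this function is bounded. It is a viscosity subsolution of $\det(\omega+dd^c\tilde\varphi)\ge e^{\partial_t\tilde\varphi-C_0}f$ for some $C_0\geq0$. Since $\psi$ is lower semicontinuous, we can shrink $Q\subset W$ so that $p_0$ is the only maximum point of $(1-\varepsilon)\tilde\varphi+\varepsilon q-\psi$ on $Q$.

By (2.2) and Lemma 5, for every constant matrix $H>0$,

$$\partial_t\tilde\varphi\le\operatorname{tr}\big(H(\omega+dd^c\tilde\varphi)\big)-c_H+C_0-\log f \tag{4.4}$$

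in distributions on $W\setminus Z$.

*Step 2: (4.4) holds on all of $W$.* The function $w=\tilde\varphi+A|z|^2$ is psh in $z$, so each $\Delta_Hw$ is a positive measure on $W$. By (1.3), $\log f\in L^1_{\rm loc}(W)$, and so $Z$ is Lebesgue null. Set

$$G=\mathbf 1_{W\setminus Z}\big(\Delta w+(C_0+|\log f|)\,dt\,dx\big).$$

Apply Lemma 5 with $H=\mathrm{Id}$ and $\chi\downarrow\mathbf 1_K$. This shows that $w$ satisfies $(*)$ on $W\setminus Z$. By Proposition 6 it satisfies $(*)$ on $W$.

Taking difference quotients gives $\partial_tw\le G$ in distributions. Hence $\partial_t\tilde\varphi=\partial_tw$ is a Radon measure whose restriction to $Z$ is nonpositive. The right side of (4.4) is a Radon measure whose restriction to $Z$ is $\mathbf 1_Z\Delta_Hw\ge0$. So (4.4) holds on $W$.

*Step 3: smoothing.* Let $\kappa_r(z)$ be a standard radial mollifier supported in $B_r$. Let $\tilde\kappa_r$ be its product with a time mollifier supported in $(0,\delta)$. Thus convolution with $\tilde\kappa_r$ averages over the times in $(t-\delta,t)$. Put

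$$\varphi_r=\tilde\kappa_r*\tilde\varphi,\qquad m_r(t,z)=\sup_{B(z,r)}f(t,\cdot).$$

We claim that for $\delta=\delta(r)<r$ small enough,

$$\varphi_r(p_0)\ge\varphi(p_0)-Ar^2-r,\qquad \tilde\kappa_r*\log f\ge\log m_r-C\ \text{ on }Q, \tag{4.5}$$

with $C$ independent of $r$.

For the first inequality, $(*)$ and the submean inequality give, for $0<s<\delta$,

$$\big(\kappa_r*w(t_0-s,\cdot)\big)(0)\ge w(p_0)-\|\kappa_r\|_\infty\,G\big((t_0-\delta,t_0)\times B_r\big).$$

The last term tends to $0$ with $\delta$. For the second inequality, (1.3) and $\kappa_r\le C/|B_r|$ give $\kappa_r*\log f\ge\log m_r-C$. The function $m_r$ is positive and continuous, so averaging over a short time changes $\log m_r$ by at most $1$. This proves (4.5).

Put $\Theta_r=\tilde\kappa_r*\omega+dd^c\varphi_r$. Convolve (4.4) and take the infimum over $H$ at each point. By (2.2), on $Q$ we have

$$\Theta_r>0,\qquad\det\Theta_r\ge e^{\partial_t\varphi_r-C}\,m_r. \tag{4.6}$$

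*Step 4: contradiction.* Let $p_r$ maximize $(1-\varepsilon)\varphi_r+\varepsilon q-\psi$ on $Q$. By (4.5), semicontinuity and strictness of the maximum, $p_r\to p_0$ and $\psi(p_r)\to\psi(p_0)$ as $r\to0$.

The smooth function $(1-\varepsilon)\varphi_r+\varepsilon q$, up to a constant, touches $\psi$ from below at $p_r$. At that point

$$\omega+dd^c\big((1-\varepsilon)\varphi_r+\varepsilon q\big)=(1-\varepsilon)\Theta_r+\varepsilon\Xi_r,\qquad\text{where }\Xi_r\to\Xi .$$

Combine the supersolution inequality with (2.1) and (4.6). The factor $e^{(1-\varepsilon)\partial_t\varphi_r}$ cancels, leaving

$$m_r(p_r)^{1-\varepsilon}\le Cf(p_r)\le Cm_r(p_r).$$

This is impossible, since $0<m_r(p_r)\to f(p_0)=0$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Adding a nonnegative constant to $\psi$ preserves supersolutions. So we may assume $\varphi(0,\cdot)\le\psi(0,\cdot)$ on $\Omega_0$, and we must prove $\varphi\le\psi$. Fix $T'<T$.

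**Barriers.** Let $\rho_0$ be a barrier for $\omega_{t_0}$ with pole set $E_0$. By continuity there are $c>0$ and a compact interval $I$, a neighbourhood of $t_0$ in $[0,T)$, such that $\omega_t+dd^c\rho_0\ge2c\beta$ for $t\in I$. In particular $\rho_0\le V_t\le\psi+C$ for these $t$.

Given any analytic set $E\subsetneq X$, put $\rho=(1+\delta)\rho_0+\delta\sigma_E-C$ with $\delta>0$ small. On $I\times(X\setminus(E_0\cup E))$ we then have

$$\omega_t+dd^c\rho\ge c\beta,\qquad\rho-\psi\le\delta(\rho_0+\sigma_E)\le0. \tag{5.1}$$

For a smooth function $q\le\rho$, write

$$D=(1-\varepsilon)\varphi+\varepsilon q-\psi=(1-\varepsilon)(\varphi-\psi)+\varepsilon(q-\psi).$$

By (1.2) and (5.1), $D\to-\infty$ at $E_0\cup E$, uniformly in $t$. Moreover $\varphi>\psi$ wherever $D>0$.

**Step 1: comparison off an analytic set.** Let $[a,b]\subset I$, and suppose $\varphi(a,\cdot)\le\psi(a,\cdot)$ off $E_0\cup E$. Take

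$$q=\rho-K(t-a)-\frac1{b-t},\qquad a\le t<b.$$

If $D$ is positive somewhere, it attains a positive maximum at a point $p$ with $a<t<b$. There $F(p,\psi)\le F(p,\varphi)\le F(p,C)$, so (4.1) gives $c^n\le e^{-K+F(p,C)}f(p)$. This is false when $K$ is large.

Hence $D\le0$. Letting $\varepsilon\to0$ gives $\varphi\le\psi$ on $[a,b)\times(X\setminus(E_0\cup E))$.

The intervals $I$ do not depend on $E$. Cover $[0,T']$ by finitely many of them and apply this argument successively, enlarging $E$ each time. We obtain an analytic set $E\subsetneq X$ such that

$$\varphi\le\psi\quad\text{on }\Omega\cap\big((0,T')\times(X\setminus E)\big). \tag{5.2}$$

**Step 2: removing the analytic set.** We show that if (5.2) holds for $E$, then it holds for $\operatorname{Sing}E$. After finitely many repetitions $E$ is empty, which proves the theorem.

Suppose that $\varphi>\psi$ at $(t_0,x_0)\in\Omega$, where $0<t_0<T'$ and $x_0$ is a regular point of $E$. Choose a barrier $\rho_0$ for $\omega_{t_0}$ that is finite at $x_0$, and construct $\rho$ with $\operatorname{Sing}E$ in place of $E$. On a short interval $(a,b)\ni t_0$ put

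$$q=\rho-\frac1{t-a}-\frac1{b-t}.$$

For small $\varepsilon$ we have $D(t_0,x_0)>0$. So $D$ attains a positive maximum at some $p_1=(t_1,x_1)$. By (5.2), $D\le0$ off $E$. Hence $x_1$ is a regular point of $E$.

Let $z_1$ be a local holomorphic coordinate vanishing on $E$ near $x_1$. For every $K>0$, the function $D+\varepsilon K|z_1|^2$ has a local maximum at $p_1$. Indeed it equals $D$ on $E$, and off $E$ it is at most $\varepsilon K|z_1|^2$, which is less than $D(p_1)$ near $p_1$.

Apply (4.1) to $q+K|z_1|^2$. It bounds $(\omega+dd^cq+K\,dd^c|z_1|^2)^n$ at $p_1$ independently of $K$. This is impossible, because $\omega+dd^cq>0$. ∎

**Remark 8.** The proof also works when $\varphi$ and $\psi$ are defined only off a fixed proper analytic subset of $X$: add that subset to all the pole sets. Taking the complement of the ample locus of $\theta$ recovers [Tô, Theorem B].

**Remark 9 (densities that jump in time).** Let $f$ be locally bounded, and suppose it satisfies the hypotheses of Theorem 1 for $t\neq T_0$, where $0<T_0<T$. Assume that $f$ is bounded below by a positive constant near each point of $\{T_0\}\times\Omega_{T_0}$. Define subsolutions using the lower semicontinuous envelope $f_*$, and supersolutions using the upper envelope $f^*$. Then Theorem 1 still holds.

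Indeed, at $t=T_0$ inequality (4.3) gives (4.1) with the locally bounded density $(f^*)^{1/\varepsilon}(f_*)^{1-1/\varepsilon}$. This suffices for Step 2. In Step 1 the set $\{D\ge0\}$ is compact in $\Omega$. So we can subtract from $q$ a smooth non-decreasing function $\zeta(t)\in[0,1]$ with $\zeta'(T_0)$ large enough to exclude a positive maximum at $t=T_0$.

This gives the comparison principle for the discontinuous density proposed in [EGZ16, §5] for the Kähler–Ricci flow through a flip. Its zeros lie on exceptional divisors, which avoid $\Omega_{T_0}$.

### Proof of Corollary 2

In case 1, condition (S) is immediate. Condition (M) is preserved by products and positive powers. So in case 2 it suffices to treat $f=|g|$, where $g(t_0,\cdot)$ vanishes to order $m\ge1$ at $x_0$.

*The zero set is slow.* Put $Z_j=\{\partial_x^\nu g=0\text{ for all }|\nu|\le j\}$. Then $Z_m$ is empty near $(t_0,x_0)$. Near a point of $Z_j\setminus Z_{j+1}$, the set $Z_j$ lies in the zero set of some $\partial_x^\nu g$, with $|\nu|=j$, whose spatial differential is nonzero.

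Apply the implicit function theorem to the real or imaginary part of this function. It gives a graph with $k=1$ and with the same Hölder exponent in $t$ as $g$. If $g$ is holomorphic in $x$, the holomorphic implicit function theorem gives such a graph with $k=2$. In both cases the graph is slow.

*Inequality (1.3).* For a ball $B(x,r)$ in a small cylinder around $(t_0,x_0)$, put

$$\lambda=\max_{|\nu|\le m}r^{|\nu|}|\partial^\nu_x g(t,x)|\ge cr^m,\qquad\hat g(y)=g(t,x+ry)/\lambda .$$

On $|y|\le2$, the function $\hat g$ is within $O(r)$ in $C^{m+1}$ of its Taylor polynomial of degree $m$. These polynomials lie in a compact set that does not contain $0$.

So if the cylinder is small, $\hat g$ is uniformly bounded in $C^{m+1}$. Moreover, around each point of $\overline B_1$ there is a ball of fixed radius on which some directional derivative of order at most $m$ of $\operatorname{Re}\hat g$ or $\operatorname{Im}\hat g$ has modulus at least $c'>0$.

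The one-variable sublevel set estimate and Fubini's theorem give $|B_1\cap\{|\hat g|<\delta\}|\le C\delta^{1/m}$ for $\delta\le1$. Hence $\int_{B_1}\log|\hat g|\ge-C$, which proves (1.3). ∎

## 6. Proof of Theorem 4

Uniqueness follows from Theorem 1. For existence we use Perron's method. Constants may depend on $T'<T$.

By [EGZ09] there is a bounded $\theta$-psh function $w_0\le\varphi_0$ with $(\theta+dd^cw_0)^n=c\beta^n$ for some $c>0$. It is a viscosity subsolution of this equation [EGZ11, §1]. Therefore

$$\underline U(t,x)=w_0(x)-\lambda(t) \tag{6.1}$$

is a subsolution on $X_T$ if $\lambda$ is smooth, $\lambda(0)=0$, and $\lambda'\geq0$ is large enough. This holds for any continuous $\mu\geq0$.

Let $\mathcal S$ be the family of subsolutions $\varphi\ge\underline U$ on $X_T$ with $\varphi(0,\cdot)\le\varphi_0$, and put $U=\sup\mathcal S$.

*Upper bound.* Let $\varphi\in\mathcal S$ and $s(t)=\sup_X\varphi(t,\cdot)$. Compactness of normalized quasi-psh functions [GZ] gives

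$$\|\varphi(t,\cdot)-s(t)\|_{L^1}\le C\qquad(0<t\le T').$$

Let $\chi\ge0$ be a test function in a chart, and suppose $f>0$ on $[a,b]\times\operatorname{supp}\chi$. Since $\varphi\geq\underline U$, the term $F(\cdot,\varphi)$ is bounded below. Using (2.2), Lemma 5 and $\int\Delta\chi=0$, we get

$$\int\varphi(t,\cdot)\chi\le\int\varphi(a,\cdot)\chi+C_\chi(t-a),\qquad a\le t\le b, \tag{6.2}$$

with $C_\chi$ independent of $\varphi$. The case $a=0$ follows by upper semicontinuity and Fatou's lemma.

Taking $\int\chi=1$ gives $s(t)\le s(a)+C$ on $[a,b]$. Since no slice of $\mu$ vanishes identically, finitely many such intervals cover $[0,T']$. Thus $\mathcal S$ is uniformly bounded for $t\le T'$.

*Initial values from above.* In a chart around any $x_0\in X$ we have $\varphi(t,x)\le(\kappa_r*\varphi(t,\cdot))(x)+Ar^2$ for $t>0$. The open set $\{f(0,\cdot)>0\}$ has full measure. So $\kappa_r(x_0-\cdot)$ is an $L^1$ limit of nonnegative test functions supported in it. By (6.2) and the uniform bound,

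$$U^*(0,x_0)\le\max\big\{\varphi_0(x_0),\ (\kappa_r*\varphi_0)(x_0)+Ar^2\big\}.$$

Letting $r\to0$ gives $U^*(0,\cdot)\le\varphi_0$.

*Initial values from below.* Let $x_0\in\Omega_0$, and let $\rho\le\varphi_0$ be a barrier for $\omega_0$ that is finite at $x_0$. Put $w=(1-\varepsilon)\varphi_0+\varepsilon\rho-Kt$. There is $t_\varepsilon>0$ such that $\omega_t+dd^cw\ge\varepsilon c\beta/2$ for $t\le t_\varepsilon$.

For large $K$, the function $w$ is a subsolution off the poles for $t<t_\varepsilon$, and $w<\underline U$ for $t_\varepsilon/2\le t\le t_\varepsilon$. Hence $\max\{w,\underline U\}$, continued by $\underline U$ for $t\ge t_\varepsilon$, belongs to $\mathcal S$. Letting $\varepsilon\to0$ gives $U_*(0,x_0)\ge\varphi_0(x_0)$.

By Perron's method [CIL, Lemmas 4.2 and 4.4], $U^*$ is a subsolution and $U_*$ is a supersolution. Theorem 1 gives $U^*\le U_*$ on $\Omega$. So $U$ is the required solution. ∎

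## 7. Proof of Theorem 3

In this section $\underline U$ is the subsolution (6.1) for $\varphi_0=0$.

### (a) Real-analytic densities

If $\mu(t,\cdot)\not\equiv0$, it vanishes to finite order at every point, because $X$ is connected. So sufficiency follows from Corollary 2.

Conversely, suppose $\mu(t_0,\cdot)\equiv0$ with $0<t_0<T$. Put $M(t)=\int_X\mu(t,\cdot)$ and $p=M/(2+2M)$. Near any zero $t_1$ of $M$ we can write $\mu=(t-t_1)^m\mu_1$, where $\mu_1\ge0$ is analytic and $\mu_1(t_1,\cdot)\not\equiv0$. Hence $\tilde\mu=\mu/p$ extends analytically and has no identically zero slice.

Let $U$ be the solution for $\tilde\mu$ with zero initial data, given by Theorem 4. For $0<\delta<1/2$, the function $U-\int_0^t\log(p+\delta)$ is at least $U$, and so it is a supersolution for $(p+\delta)\tilde\mu$. Since $\log p$ is locally integrable, these functions converge locally uniformly as $\delta\to0$. The limit $\psi$ is a supersolution for $\mu$ on $\Omega$ with zero initial data.

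On the other hand, $\varphi=\underline U+A\mathbf 1_{\{t=t_0\}}$ is a subsolution for every $A>0$. Indeed it is upper semicontinuous, and at $t=t_0$ the only requirement is $\omega+dd^cq\ge0$. For large $A$ it exceeds $\psi$ at $t=t_0$. ∎

### (b) The Hölder threshold

**Lemma 10.** *Let $0<\alpha<1/(k+2)$. There are an $\alpha$-Hölder, $1$-periodic curve $\gamma$ in $\mathbb R^k$ and a continuous function $\Lambda$ on $[0,\infty)\times(\mathbb R^k/\mathbb Z^k)$ such that:*

1. *$\Lambda(j,\cdot)=j$ for every integer $j\geq0$;*
2. *$\Lambda$ is $C^2$ in $x$, with $D_x^2\Lambda$ bounded;*
3. *if $x\ne\gamma(t_0)$ modulo $\mathbb Z^k$, then $\Lambda(\cdot,x)$ is constant near $t_0$.*

*Proof.* Let $B$ be the fourfold convolution of $\mathbf 1_{[0,1)}$. It is $C^2$, it is supported in $[0,4]$, and its integer translates sum to $1$. For an integer $N\geq2$, convolving the identity $\mathbf 1_{[0,1)}(x)=\sum_{j=0}^{N-1}\mathbf 1_{[0,1)}(Nx-j)$ gives

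$$B(x)=\sum_{j=0}^{4N-4}c_jB(Nx-j),\qquad 0<c_j\le1 .$$

Put $S(x)=\prod_{i=1}^kB(x_i)$. Expand this product and split each term into $2N^2$ equal parts. With $P=2N^2(4N-3)^k$ we obtain

$$S(x)=\sum_{i=1}^P\lambda_iS(Nx-m_i),\qquad0<\lambda_i\le\frac1{2N^2},\quad m_i\in\{0,\dots,4N-4\}^k .$$

Divide $[0,1]$ into $2P+1$ intervals of length $\ell=1/(2P+1)$. Call the second, fourth, … intervals $J_1,\dots,J_P$, and call the others *gaps*. Let $s_i:J_i\to[0,1]$ be the increasing affine bijection.

We seek continuous maps $\gamma:[0,1]\to[0,4]^k$ and $L:[0,1]\to C^2(\mathbb R^k)$ with

$$\gamma(0)=\gamma(1)=0,\qquad L(0,\cdot)=0,\qquad L(1,\cdot)=S,\qquad\operatorname{supp}L(t,\cdot)\subset[0,4]^k .$$

On the gaps, $\gamma$ is to be affine and $L$ constant in $t$. For $t\in J_i$ we require

$$\gamma(t)=\frac{\gamma(s_i(t))+m_i}N,\qquad L(t,x)=\sum_{j<i}\lambda_jS(Nx-m_j)+\lambda_iL\big(s_i(t),Nx-m_i\big).$$

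These are fixed point equations for contractions. The ratio is $1/N$ in the sup norm for $\gamma$, and at most $\max_i\lambda_iN^2\le1/2$ in $C([0,1],C^2)$ for $L$. So $\gamma$ and $L$ exist.

Iterating the equations shows that each interval $J=[j\ell^m,(j+1)\ell^m]\subset[0,1]$ is of one of two kinds.

- $J$ is an $m$-th generation copy of $[0,1]$. Then a single cube of side $4N^{-m}$ contains $\gamma(J)$ and the support of $L(t,\cdot)-L(s,\cdot)$ for all $s,t\in J$.
- $J$ lies in a gap of length $\ell^{m'}$ with $m'\le m$. Then $L$ is constant in $t$ on $J$. Since $\ell\le1/N$, we have $\operatorname{osc}_J\gamma\le4\sqrt k\,N^{1-m'}\ell^{m-m'}\le4\sqrt k\,N^{1-m}$.

In both cases $\operatorname{osc}_J\gamma\le C_NN^{-m}$. So $\gamma$ is Hölder with exponent $\log N/\log(2P+1)$. This tends to $1/(k+2)$ as $N\to\infty$, and we fix $N$ so that it exceeds $\alpha$. The same alternative, with $m$ large, shows that $L(\cdot,x)$ is constant near $t_0$ whenever $x\ne\gamma(t_0)$.

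Put $\Lambda(t,x)=\sum_{\nu\in\mathbb Z^k}L(t,x+\nu)$ for $0\le t\le1$. Then $\Lambda(0,\cdot)=0$ and $\Lambda(1,\cdot)=1$. Extend $\gamma$ periodically, and extend $\Lambda$ by $\Lambda(t+1,\cdot)=\Lambda(t,\cdot)+1$. ∎

*A supersolution bounded independently of the curve.* Let $f$ be given by (1.4) for any continuous curve. For $0<\delta\le1$, let $U_\delta$ be the solution with density $f+\delta$ and zero initial data. By Theorem 1, $U_\delta\ge-t\log(k+1)$, and $U_\delta$ increases as $\delta\downarrow0$.

By (2.2), $\partial_tU_\delta\le\Delta U_\delta-\log(f+\delta)$ in the viscosity sense. Lemma 5 and a partition of unity give

$$\int_XU_\delta(t,\cdot)\,dx\le-t\int_X\log f\,dx .$$

The last integral is finite. By translation invariance it depends neither on time nor on the curve. The supremum of a $\beta$-psh function exceeds its mean by at most a constant. So $U_\delta\le C_1$ on $X_2$, with $C_1$ independent of $\delta$ and of the curve.

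By stability, $\psi=\sup_\delta U_\delta$ is a bounded supersolution for $f$. It satisfies $\psi(0,\cdot)=0$ and $\psi\le C_1$.

*A large subsolution.* Take $\gamma$ and $\Lambda$ from Lemma 10, and regard $\Lambda$ as a function of $(t,x_1,\dots,x_k)$. Choose $c>0$ with $\beta+c\,dd^c\Lambda\ge\beta/2$, and put $C_2=\log(2^nk)$. For a positive integer $R$, use the curve $t\mapsto\gamma(Rt)$ in (1.4), and set

$$\varphi(t,x)=c\,\Lambda(Rt,x)-C_2t .$$

Every upper test function $q$ satisfies $\beta+dd^cq\ge\beta/2$ at the contact point. On $Z$ nothing more is required. Off $Z$, property 3 gives $\partial_tq=-C_2$, so $e^{\partial_tq}f\le2^{-n}$. Thus $\varphi$ is a subsolution.

Finally $\varphi(0,\cdot)=0$, while $\varphi(1,\cdot)=cR-C_2>C_1$ for large $R$. ∎

### (c) A single zero

Take $T=2$, a chart centred at a point $x_0$, and $p_0=(1,x_0)$. Choose inductively small radii $R_j\downarrow0$ and smooth functions $w_j$ on $X$ with

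$$-1\le w_j\le0,\qquad dd^cw_j\ge-\beta/4,\qquad\operatorname{supp}w_j\subset B_{R_j},\qquad w_j=-1\text{ on }B_{R_{j+1}}.$$

A regularized maximum of $-1$ and $\delta\chi\log|z|$ has these properties, if $\chi$ is a cutoff and $\delta$ is small. Note that $w_j\le w_{j+1}$. Choose $M_j\ge j$ such that

$$e^{-M_j}\big(2\beta+dd^c((1-s)w_j+sw_{j+1})\big)^n\le e^{-j}\beta^n\qquad(0\le s\le1).$$

Let $\chi_j\geq0$ be a cutoff equal to $1$ on $B_{R_j}$ and supported in $B_{2R_j}$. Given a sequence $\tau_j\downarrow0$ in $(0,1)$, take smooth functions $a_j(t)$ with $a_j(1)=0$ and $0\le a_j'\le M_j$, such that $a_j'=M_j$ for $|t-1|\le\tau_j$ and $a_j'=0$ for $|t-1|\ge2\tau_j$. Then $|a_j|\le2M_j\tau_j$.

Choose the $\tau_j$ so small that $v=\sum_ja_j\chi_j$ converges in $C^2(X)$, uniformly in $t$, with $-\beta/4\le dd^cv\le\beta/4$. The sum defining $\partial_tv$ is locally finite off $p_0$, and $\partial_tv\to+\infty$ at $p_0$.

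Define $w=w_1$ for $t\le1-\tau_1$, and $w=0$ for $t\ge1$. On $[1-\tau_j,1-\tau_{j+1}]$, let $w$ move smoothly and monotonically along the segment from $w_j$ to $w_{j+1}$, staying constant near the endpoints. Then $\Phi=w+v$ is $C^{1,2}$ off $p_0$. Define there

$$\mu=e^{-\partial_t\Phi}(\beta+dd^c\Phi)^n>0 .$$

On $[1-\tau_j,1-\tau_{j+1}]\times B_{R_j}$ we have $\mu\le e^{-j}\beta^n$. At all other points near $p_0$ we have $\mu\le2^ne^{-\partial_tv}\beta^n$. So $\mu$ extends continuously with $\mu(p_0)=0$.

Off $p_0$, the function $\Phi$ is a classical solution. At $p_0$ we have $\Phi^*(p_0)=0$ and $\Phi_*(p_0)=-1$. Since $\Phi^*(1,\cdot)=0$ and $\mu(p_0)=0$, the function $\Phi^*$ is a subsolution.

For $1-\tau_j\le t<1$ we have $\Phi(t,x_0)\le-1-M_j(1-t)$. As $M_j\to\infty$, the function $\Phi_*$ has no lower test function at $p_0$, and so it is a supersolution. The two functions have the same initial values, yet $\Phi^*(p_0)>\Phi_*(p_0)$. ∎

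### (d) The locus $\Omega$ is optimal

The class $\{\omega_{t_0}\}$ is nef and big. By Collins–Tosatti [CT], the complement of its ample locus is the union of the irreducible analytic sets $Y$ of positive dimension with $\int_Y\omega_{t_0}^{\dim Y}=0$. Choose such a $Y$ through $x_0$.

Since $\mu>0$, there is a smooth supersolution $\lambda(t)\ge0$, independent of $x$, with $\lambda(0)=0$. For $A>0$, put $\psi=-A$ on $\{t_0\}\times Y$ and $\psi=\lambda(t)$ elsewhere. This function is lower semicontinuous. To see that it is a supersolution, it suffices to show that no $q$ with $\omega+dd^cq>0$ touches it from below at a point $(t_0,x)$ with $x\in Y$.

For such a $q$, the restriction $q(t_0,\cdot)|_Y$ has a local maximum at $x$. Take $\delta>0$ small, and then $\delta'>0$ much smaller. The function

$$q(t_0,\cdot)-\delta|z-x|^2+\delta'\sigma_{\operatorname{Sing}Y}$$

has a local maximum on $Y$ at a regular point $y$ near $x$. Its complex Hessian along $Y$ is nonpositive at $y$. Hence, on $T_yY$,

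$$\omega_{t_0}\ge\omega_{t_0}+dd^cq-\delta\,dd^c|z|^2-C\delta'\beta>0 .$$

Since $\omega_{t_0}$ is continuous and semipositive, this contradicts $\int_Y\omega_{t_0}^{\dim Y}=0$.

So $\psi$ is a supersolution. Take $\varphi=\underline U$ and $A>-\underline U(t_0,x_0)$. ∎
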